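# Fault-tolerant connectivity labels from Euler tours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dory and Parter proved that every $n$-vertex graph has randomized labels of $O(\min\{f+\log n,\log^3 n\})$ bits, computable in near-linear time, that decide connectivity under $f$ edge failures. We give a short, self-contained proof. Each edge stores its positions on the Euler tours of a few random even subgraphs, and the decoder links failures that are consecutive on a tour. No graph sketches, hash functions or sparse cycle bases are needed. The same proof improves the label length to $O(\log n\cdot\log(2+f/\log n))$.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph, not necessarily connected, with $n\ge2$ vertices and $m$ edges. An *$f$-fault-tolerant connectivity labeling scheme* gives each vertex and each edge a label. A *query* $(s,t,F)$ consists of two vertices and a set of at most $f$ edges. The decoder sees only the labels of $s$, $t$ and the edges of $F$, and must decide whether $s$ and $t$ are connected in $G-F$.

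As in [DP21], a randomized scheme must answer each fixed query correctly with probability at least $1-n^{-c}$, where $c$ is any prescribed constant. We may assume $1\le f\le n^2$. Times refer to a RAM with $\Theta(\log n)$-bit words, and $\log$ is to base 2.

The main labeling theorem of Dory and Parter [DP21, Theorem 1.3, detailed in Theorems 3.6 and 3.7] is the following.

**Theorem A (Dory–Parter).** *There is a randomized $f$-fault-tolerant connectivity labeling scheme with $O(\log n)$-bit vertex labels and $O(\min\{f+\log n,\log^3 n\})$-bit edge labels. The labels are computed in $\tilde O(m+n)$ time and decoded in $\tilde O(f)$ time.*

### Previous results and proofs

Dory and Parter use two separate schemes. The $O(f+\log n)$ bound uses cycle-space sampling [PT11] and ancestry labels. The $O(\log^3 n)$ bound is the harder one. It runs Borůvka's algorithm on graph sketches [AGM12, KKM13], and needs multiscale edge sampling, pairwise independent hashing, small-bias edge identifiers and subtree sketches.

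Long, Pettie and Saranurak [LPS25] simplified the proof of the first bound. By combining the two schemes, they improved the second to $O(\log^2 n\log(f/\log^2 n))$ for large $f$.

Deterministic labels of $\tilde O(f^2)$ bits [IEWM23] and $\tilde O(\sqrt f)$ bits [LPS25] were followed by deterministic labels of $O(\log^2 n)$ bits [LPS26]. The last result is a short reduction to Knauer's theorem [Kna26] that every graph has a cycle basis using each edge $O(\log n)$ times. The work lies in constructing this basis, which takes Rizzi's cycle bases of low average congestion, multiplicative weights and matroid swap rounding. The stated construction time is polynomial and the query time is $O(|F|^3\log n)$, so this route does not give the time bounds of Theorem A.

The best previous label length is therefore $O(\min\{f+\log n,\log^2 n\})$.

### What is new

We prove Theorem A, with $\log^2 n$ in place of $\log^3 n$, from a single construction. The tools are Euler tours, Gaussian elimination and Markov's inequality. One further calculation gives a stronger result.

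**Theorem B.** *There is a randomized $f$-fault-tolerant connectivity labeling scheme with $O(\log n)$-bit vertex labels and edge labels of*
$$O\!\left(\log n\cdot\log\Big(2+\frac{f}{\log n}\Big)\right)$$
*bits. The labels are computed in $O((m+n)\log n)$ time and decoded in $O(\min\{f^2,\ f\log^2 n\})$ time. The answer "connected" is always correct.*

This length is always $O(\min\{f+\log n,\log^2 n\})$. It is asymptotically smaller whenever $f=\omega(\log n)$ and $f=n^{o(1)}$. For example, for $f=\log^2 n$ it is $O(\log n\log\log n)$ rather than $O(\log^2 n)$.

### The idea

Sketch-based proofs merge clusters of vertices by recovering a surviving edge that leaves each cluster. But the decoder needs no such edge. It only needs the name of another cluster that can be reached.

Parity supplies that name. Cut the Euler tours of an even subgraph at the failed edges. The pieces are walks in $G-F$, and their ends can be read from the positions of the failed edges. If a cluster contains an odd number of these ends, some piece leads to a different cluster. For a random even subgraph, this happens with probability $1/2$ for every cluster that still has something to merge with.

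Several ingredients are borrowed:

- Random even subgraphs come from [PT11], and step 2 of our decoder is a form of the linear test in [DP21].
- Cutting the Euler tour of a *spanning tree* at failed edges is standard; see [PT07, LPS25].
- Merging in rounds with fresh randomness follows [AGM12, KKM13]. Combining such rounds with the linear test follows [LPS25].
- A similar parity argument forces long trajectories in the Lorentz mirror model [KS15].

The new ingredient is to store positions on Euler tours of the *random even subgraphs*.

## 2. The scheme

An edge set is *even* if every vertex has even degree in it. The even subsets of $E$ form a vector space over $\mathbb F_2$ under symmetric difference. We use three textbook facts.

- An even set contains an even number of the edges leaving any vertex set.
- The edges traversed an odd number of times by a closed walk form an even set.
- A connected multigraph with all degrees even has an Euler tour, computable in linear time.

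A uniformly random even set can be sampled in $O(m+n)$ time. Fix a rooted spanning forest and take each non-forest edge independently with probability $1/2$. Then, from the leaves upward, take the edge from a vertex to its parent exactly when this is needed to make the degree of that vertex even. The roots get even degree by the handshake lemma. Every even set arises from exactly one outcome of the coins.

### Labels

The scheme has two integer parameters $r,b\ge0$, with $r=O(\log n)$.

Let $Z_0$ be the multigraph with two copies of every edge of $G$ and one loop at every vertex. All its degrees are even. Let $Z_1,\dots,Z_r$ and $Y_1,\dots,Y_b$ be independent, uniformly random even subsets of $E$.

For each $i=0,\dots,r$ separately, compute an Euler tour of every component of $Z_i$ that has an edge, using any fixed algorithm. These are the tours of *round $i$*. Give all tours distinct numbers. The *record* of a step of a tour from $u$ to $v$ is
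$$(\text{tour number},\ \text{position in the tour},\ u,\ v).$$

- The label of a vertex is the record of its loop.
- The label of an edge $e$ consists of the records of its at most $r+2$ traversals, and the vector $\varphi(e)\in\mathbb F_2^b$ whose $j$-th bit says whether $e\in Y_j$.

Vertex labels have $O(\log n)$ bits and edge labels have $O((r+1)\log n+b)$ bits. The construction takes $O((m+n)(r+b+1))$ time.

### Decoder

Given a query $(s,t,F)$, call $s$, $t$ and the endpoints of the edges of $F$ *terminals*. For a set $A$ of terminals, let $\delta_F(A)$ be the set of edges of $F$ with exactly one endpoint in $A$, and put
$$\sigma(A)=\sum_{e\in\delta_F(A)}\varphi(e)\in\mathbb F_2^b .$$
Note that $\sigma(A\triangle B)=\sigma(A)+\sigma(B)$.

Call a step of a tour *marked* if the decoder holds its record. So the marked steps are the loops at $s$ and $t$ and all traversals of edges of $F$.

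1. On each tour, sort the marked steps by position. *Link* the vertex where each marked step ends to the vertex where the cyclically next one starts. (A lone marked step is its own successor.) The links define a graph on the terminals. Call its components *clusters*.
2. Answer "disconnected" if some union $A$ of clusters contains exactly one of $s,t$ and has $\sigma(A)=0$. Otherwise answer "connected".

Step 1 sorts $O((r+1)f)$ records and runs a graph search. Step 2 is Gaussian elimination over $\mathbb F_2$, with one unknown $x_C$ for each of the at most $2f+2$ clusters and the $b+1$ equations
$$\sum_C x_C\,\sigma(C)=0,\qquad x_{C_s}+x_{C_t}=1 .$$
Here $C_s$ and $C_t$ are the clusters of $s$ and $t$. If $b=0$, step 2 just checks whether $C_s=C_t$.

## 3. Analysis

Fix the query. Partition the terminals into *classes*, where two terminals are in the same class if they are connected in $G-F$.

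Call the part of a tour between two consecutive marked steps a *piece*. It may have length zero. A piece avoids $F$, and each link joins the two ends of a piece. Hence every class is a union of clusters.

**Lemma 1.** *Every class $K$ has $\sigma(K)=0$. In particular, if $s$ and $t$ are disconnected in $G-F$, the decoder says so.*

*Proof.* The set $\delta_F(K)$ consists of exactly the edges of $G$ leaving the component of $G-F$ that contains $K$. Each $Y_j$ contains an even number of these edges, so $\sigma(K)=0$. For the second claim, take $A$ to be the class of $s$. ∎

An *$i$-cluster* is a component of the graph formed on the terminals by the links of rounds $0,\dots,i$. Thus the $r$-clusters are the clusters. In each class, call the $i$-cluster containing the smallest terminal the *leader*, and call the other $i$-clusters *free*. The number of free $i$-clusters is
$$d_i=\#\{i\text{-clusters}\}-\#\{\text{classes}\},$$
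and $d_0\le 2f+1$.

**Lemma 2.** *Fix $Z_1,\dots,Z_i$, and let $Z$ be a uniformly random even set. The parities of $|Z\cap\delta_F(C)|$, as $C$ ranges over the free $i$-clusters, are independent uniform bits.*

*Proof.* The map from $Z$ to this vector of parities is linear, so it suffices to show that it is onto. Given a free $i$-cluster $C$, we construct an even set whose parity is odd at $C$ and even at every other free $i$-cluster.

Take $u\in C$, and take $v$ in the leader of the same class. They lie in one component of $G$, and hence on one tour of round 0. This tour alternates between marked steps and pieces. Call the points where these meet *breakpoints*. Every terminal is an end of a marked step of round 0, so both $u$ and $v$ occur as breakpoints. Let $P$ be the walk along the tour from a breakpoint at $u$ to a breakpoint at $v$.

Let $D$ be any $i$-cluster, and track whether the successive breakpoints of $P$ lie in $D$. This does not change across a piece, because the ends of a piece are linked. It changes across a marked step exactly when that step traverses an edge of $\delta_F(D)$. Since pieces avoid $F$, the walk $P$ makes an odd number of traversals of $\delta_F(D)$ if and only if $D$ contains exactly one of $u,v$. Among the free $i$-clusters, this holds precisely for $D=C$.

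Now close $P$ by a path from $v$ to $u$ in $G-F$. This adds no traversal of $F$. The edges of $G$ traversed an odd number of times by the closed walk form the required even set. ∎

**Lemma 3.** *Let $0\le i<r$. Conditioned on $Z_1,\dots,Z_i$, we have $d_{i+1}\le d_i-X/2$ for a random variable $X\sim\mathrm{Binomial}(d_i,\tfrac12)$.*

*Proof.* Call an $i$-cluster $C$ *odd* if $|Z_{i+1}\cap\delta_F(C)|$ is odd. Let $X$ count the odd free $i$-clusters. By Lemma 2, $X$ has the stated distribution.

Counted with multiplicity, the ends of the links of round $i+1$ are exactly the ends of the edges of $Z_{i+1}\cap F$. An odd $i$-cluster contains an odd number of these ends, so some link has exactly one end in it. Thus every odd $i$-cluster merges with another $i$-cluster in round $i+1$.

Merging $k\ge2$ of the $i$-clusters into one lowers their number by $k-1\ge k/2$. The total decrease is therefore at least $X/2$. ∎

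**Lemma 4.** *Conditioned on $Z_1,\dots,Z_r$, the decoder errs with probability at most $(2^{d_r}-1)\,2^{-b}$.*

*Proof.* By Lemma 1 we may assume that $s$ and $t$ are in the same class. Suppose that step 2 finds a set $A$. For each class $K$ whose leader lies in $A$, replace $A$ by $A\triangle K$. This preserves $\sigma(A)=0$, by Lemma 1, and $A$ still contains exactly one of $s,t$. So an error implies that $\sigma(A)=0$ for some nonempty union $A$ of free $r$-clusters.

There are $2^{d_r}-1$ such unions. By Lemma 2, applied to each of $Y_1,\dots,Y_b$, the vectors $\sigma(C)$ of the free $r$-clusters are independent and uniform in $\mathbb F_2^b$. Each union therefore has $\sigma(A)=0$ with probability $2^{-b}$. A union bound finishes the proof. ∎

### Proof of Theorem A

**If $f\le\log^2 n$,** take $r=0$ and $b=2f+1+\lceil c\log n\rceil$. Edge labels have $O(f+\log n)$ bits. By Lemma 4, the error probability is at most $2^{d_0-b}\le n^{-c}$.

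**If $f>\log^2 n$,** take $b=0$ and $r=\lceil\log_{4/3}((2f+1)n^c)\rceil=O(\log n)$. Edge labels have $O(\log^2 n)$ bits. Lemma 3 gives $\mathbb E[d_{i+1}]\le\frac34\mathbb E[d_i]$. By Lemma 4 the decoder can err only if $d_r\ge1$, and
$$\Pr[d_r\ge1]\le\mathbb E[d_r]\le(3/4)^r(2f+1)\le n^{-c}.$$

In both cases the length is $O(\min\{f+\log n,\log^2 n\})$ and $r+b=O(\log^2 n)$. By Section 2, construction takes $\tilde O(m+n)$ time and decoding takes $\tilde O(f)$ time. ∎

## 4. Shorter labels: proof of Theorem B

We now use both parameters at once. Let $\varepsilon\ge0$ and $x=1+\varepsilon$. By Lemma 3 and the inequality $\sqrt x\le1+\varepsilon/2$,
$$\mathbb E\big[(1+\varepsilon)^{d_{i+1}}\,\big|\,Z_1,\dots,Z_i\big]\le\Big(\frac{x+\sqrt x}{2}\Big)^{d_i}\le\Big(1+\frac34\varepsilon\Big)^{d_i}.$$
Apply this for $i=r-1,\dots,0$, starting from $\varepsilon=1$:
$$\mathbb E\big[2^{d_r}\big]\le\big(1+(3/4)^r\big)^{d_0}\le\exp\big((3/4)^r(2f+1)\big).$$

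Let $r\ge0$ be the least integer with $(3/4)^r(2f+1)\le\ln n$, and let $b=\lceil(c+1)\log n\rceil$. By Lemma 4, the error probability is at most $n\,2^{-b}\le n^{-c}$. By Lemma 1, the answer "connected" is always correct. Since $r=O(\log(2+f/\log n))$ and $b=O(\log n)$, the label length and construction time are as claimed.

It remains to bound the decoding time. As $r=O(\log(2f))$, step 1 takes $O(f\log^2(2f))$ time. To compute the vectors $\sigma(C)$, add $\varphi(e)$ to the clusters of both endpoints of each $e\in F$. This takes $O(f)$ word operations.

The linear system has $O(f)$ columns, each stored in $O(1)$ words. Elimination reduces each column against $O(\min\{f,\log n\})$ pivot columns. The total time is
$$O\big(f\log^2(2f)+f\min\{f,\log n\}\big)=O\big(\min\{f^2,\ f\log^2 n\}\big).\qquad∎$$

## 5. Scope

Our guarantee holds for each fixed query, exactly as in Theorem A. The deterministic labels of [LPS26] are correct for all queries simultaneously, which we do not claim.

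Dory and Parter also give two applications. Their reduction from approximate distance labels to connectivity labels [DP21, Lemma 4.3] accepts any connectivity scheme, including ours. Their routing schemes additionally use explicit replacement edges recovered from the sketches, and we do not reprove those results.
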